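\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\Dscr{\mathcal D}\def\Fscr{\mathcal F}\def\Hscr{\mathcal H}
\def\Mscr{\mathcal M}\def\Oscr{\mathcal O}\def\Tscr{\mathcal T}
\def\Lscr{\mathcal L}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\g{\mathfrak g}\def\e{\mathbf e}
\def\quot{/\!\!/}
\def\uHom{\operatorname{\mathcal H\mathit{om}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\age}{age}\DeclareMathOperator{\Neg}{neg}
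\DeclareMathOperator{\tr}{tr}

\title[Embedding non-commutative resolutions]{Embedding non-commutative crepant resolutions of reductive quotient singularities in commutative resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\v Spenko and Van den Bergh embedded their non-commutative resolutions of $V^{\oplus n}\quot G$, for $G=\Sp(V)$ or $O(V)$ and $n>\dim V$, in the derived category of a commutative resolution. We obtain such an embedding, in the same range, for every reductive subgroup of $\GL(V)$ with determinant $\pm1$ and every non-commutative crepant resolution given by a module of covariants. We do the same for all but finitely many representations without trivial summands of a given simple group. The commutative resolution is a smooth variety rather than a stack, and the embedding is given by a vector bundle.
\end{abstract}
\maketitle

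\section{Introduction}
The ground field $k$ is algebraically closed of characteristic zero. Reductive groups may be disconnected. By $\Dscr(-)$ we mean the bounded derived category of coherent sheaves, or of finitely generated right modules. ``Cohen-Macaulay'' means maximal Cohen-Macaulay. A \emph{resolution} of a variety $Y$ is a projective birational morphism $Z\to Y$ from a smooth variety. It need not be an isomorphism over the smooth locus.

\medskip

Let $X$ and $U$ be representations of a reductive group $G$ and put
\[
R=k[X]^G,\qquad Y=\Spec R,\qquad M(U)=(U\otimes k[X])^G.
\]
One calls $X$ \emph{generic} if the points with closed orbit and trivial stabilizer have a complement of codimension $\ge2$. In that case \cite[Lemma 4.1.3]{SVdB}
\begin{equation}\label{eq:hom}
\Hom_R(M(U),M(U'))=M(U^\vee\otimes U').
\end{equation}
The algebra $\Lambda=\End_R(M(U))$ is a non-commutative resolution of $R$ if it has finite global dimension. It is crepant (an NCCR) if in addition $R$ is Gorenstein and $\Lambda$ is Cohen-Macaulay. Many such algebras are constructed in \cite{SVdB}.

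Kuznetsov's minimality conjecture \cite{Kuz} suggests that the derived category of an NCCR should embed in that of a commutative resolution. (Among abstract categorical resolutions minimality can fail \cite{Min}.) The two closest results are due to \v Spenko and Van den Bergh.

In \cite[Thm 1.2, Cor.\ 1.3]{Springer} they treat $G=\Sp(V)$ or $O(V)$ and $X=V^{\oplus n}$ with $n>\dim V$, so that $Y$ is a skew symmetric or symmetric determinantal variety. They embed $\Dscr(\Lambda)$ in the derived category of the Springer resolution, using a coherent sheaf which is in general not locally free.

In \cite[Prop.\ 1.3]{Kirwan} they allow arbitrary $G$, but the target is then the Kirwan resolution, which is a Deligne-Mumford stack. Destackification \cite{Bergh,BR} makes its coarse space smooth. This does not give an embedding in a variety, since a part of the derived category is lost on passing to the coarse space.

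\medskip

Our first result removes the restriction on the group in \cite{Springer}, while keeping the range $n>\dim V$ and a smooth variety as target. To include non-crepant algebras we need one definition. For a one-parameter subgroup $\lambda$ of $G$ and a representation $N$, let $\Neg_\lambda N$ be the sum of the absolute values of the negative $\lambda$-weights of $N$. Put
\[
\eta_\lambda=\Neg_\lambda X-\Neg_\lambda\g ,\qquad \g=\operatorname{Lie}G.
\]
A representation is \emph{small} if for every $\lambda$ its $\lambda$-weights are $\le\eta_\lambda$.

\begin{theorem}[see \S\ref{sec:flag}]\label{thm:main}
Let $G\subset\GL(V)$ be reductive, $r=\dim V$, and $X=V^{\oplus n}$ with $n>r$. Assume that $\det(G)$ has order at most $n-r+1$, as is the case if $\det(G)\subset\{\pm1\}$. Then $X$ is generic, and there are a resolution $Z\to Y$ and an additive functor $U\mapsto\Mscr_Z(U)$ from representations of $G$ to vector bundles on $Z$, with $\Mscr_Z(k)=\Oscr_Z$, such that
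\begin{equation}\label{eq:main}
\Ext^i_Z(\Mscr_Z(U),\Mscr_Z(U'))=
\begin{cases}
\Hom_R(M(U),M(U'))&\text{if $i=0$,}\\
0&\text{if $i>0$}
\end{cases}
\end{equation}
whenever $M(U^\vee\otimes U')$ is Cohen-Macaulay or $U^\vee\otimes U'$ is small. These identifications are $R$-linear and compatible with composition.
\end{theorem}

One would like to have no condition on multiplicities, so as to cover for example irreducible $X$. For simple groups we achieve this up to finitely many exceptions.

\begin{theorem}[see \S\ref{sec:simple}]\label{thm:simple}
Let $G$ be connected with simple Lie algebra. Up to isomorphism, all but finitely many faithful representations $X$ with $X^G=0$ are generic and admit a resolution $Z\to Y$ and a functor $\Mscr_Z$ as above, such that \eqref{eq:main} holds whenever $M(U^\vee\otimes U')$ is Cohen-Macaulay.
\end{theorem}

Pullback along a morphism of resolutions is fully faithful. So taking $U=U'$ gives the following.

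\begin{corollary}\label{cor:main}
In the setting of either theorem let $\Lambda=\End_R(M(U))$ be an NCCR. Then
\[
-\overset{L}{\otimes}_\Lambda\Mscr_Z(U):\Dscr(\Lambda)\to\Dscr(Z)
\]
is fully faithful, and hence $\Dscr(\Lambda)$ embeds in $\Dscr(Z')$ for every resolution $Z'$ dominating $Z$. In the setting of Theorem \ref{thm:main} this also holds if $\Lambda$ has finite global dimension and $\End(U)$ is small.
\end{corollary}

The resolution $Z$ does not depend on $\Lambda$. The last assertion covers the algebras $\Lambda$ of \cite{Springer} for all parities of $n$ and $r$ (Example \ref{ex:small}). So these are now obtained from vector bundles. On the Springer resolution itself this is in general impossible (Appendix \ref{app}).

\begin{remark}
The bound $n-r+1$ cannot be replaced by $n-r+2$. Take $G=\mu_3$, $r=1$, $n=2$ and $U=kG$. Then $\Lambda$ has simple modules with $\chi(S,S')=-2$ and $\chi(S',S)=1$. On a resolution of the surface $Y$ the Euler form is symmetric on complexes supported over the origin. So there is no $R$-linear embedding.
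\end{remark}

\begin{remark}
We do not prove Corollary \ref{cor:main} for every generic representation of every reductive group, nor for every resolution of $Y$. We do not determine the exceptions in Theorem \ref{thm:simple}. The larger non-crepant algebra $\Gamma$ of \cite[Remark 1.4]{Springer} is in general not covered.
\end{remark}

The proofs have two parts. An orbifold $P/G_m^l$ all of whose non-trivial automorphisms have age $\ge1$ can be replaced by a variety without changing the Ext groups of vector bundles (\S\ref{sec:central}). The main task is to reach such an orbifold from the Artin stack $X/G$, because blowing up fixed loci tends to create small ages. For Theorem \ref{thm:main} we blow up much larger centres, which produce a flag in $V$. For Theorem \ref{thm:simple} we do blow up fixed loci, and we show that the only elements of small age are reflections which can be removed.

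\section{Acknowledgement}
Several ideas below are borrowed. Proposition \ref{prop:transform} extends \cite[Prop.\ 1.4]{Kirwan}, which concerns the centres of Kirwan's procedure. Saturated blowups in general centres are studied by Edidin and Rydh \cite{ER}, and the comparison of local cohomologies in our proof is an argument of Hyry \cite{Hyry}.

The step iterated in \S\ref{sec:central} is locally a toric divisorial extraction. Its full faithfulness for toroidal orbifolds is due to Kawamata \cite{Kaw}; see also Krug, Ploog and Sosna \cite{KPS}. The use of exceptional divisors in \S\ref{sec:constr} to make stabilizers diagonal follows Bergh \cite{Bergh} and Bergh and Rydh \cite{BR}.

\section{Weighted Reichstein transforms}
\subsection{Preliminaries}
A \emph{pair} $(G,X)$ is a reductive group acting on a smooth irreducible variety with a good quotient $\pi:X\to Y=X\quot G$, subject to two conditions. The generic stabilizer is trivial, and the locus $X^s$ of stable points (closed orbit, finite stabilizer) has a complement of codimension $\ge2$.

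We write $X/G$ for the quotient stack and $\pi_{s*}$ for the exact functor $\pi_*(-)^G$. A vector bundle $\Fscr$ on $X/G$ is called Cohen-Macaulay if $\pi_{s*}\Fscr$ is so. This is automatic when all stabilizers are finite.

A \emph{modification} of $(G,X)$ consists of a pair $(G',X')$, a projective birational morphism $\beta:Y'\to Y$, and a functor $\Psi$ from vector bundles on $X/G$ to vector bundles on $X'/G'$. We require that $\Psi$ is $\Oscr_Y$-linear and local over $Y$, that $\Psi\Oscr=\Oscr$, and that the following holds: if $\uHom(\Fscr_1,\Fscr_2)$ is Cohen-Macaulay, then so is $\uHom(\Psi\Fscr_1,\Psi\Fscr_2)$, and $\Psi$ induces an isomorphism
\[
\pi_{s*}\uHom(\Fscr_1,\Fscr_2)\cong R\beta_*\pi'_{s*}\uHom(\Psi\Fscr_1,\Psi\Fscr_2).
\]
Modifications can be composed. We call $(G,X)$ \emph{resolvable} if it has a modification in which $G'$ acts freely. Then $Z=X'/G'=Y'$ is a resolution of $Y$. If $X$ is a generic representation then, by \eqref{eq:hom}, the bundles $\Mscr_Z(U)=\Psi(U\otimes\Oscr_X)$ satisfy \eqref{eq:main} in the Cohen-Macaulay case.

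Fix an embedding of the cyclotomic subfield of $k$ in $\mathbb C$ and write $\e(c)=e^{2\pi ic}$ for $c\in\QQ$. Let $g$ act with finite order on a vector space $N$, with eigenvalues $\e(c_i)$, $0\le c_i<1$. We call the $c_i$ its \emph{angles} and put $\age(g|N)=\sum c_i$. The age is non-negative and additive in exact sequences.

\subsection{The transform}\label{sec:transform}
Let $(G,X)$ be a pair. We use two kinds of $G$-stable filtrations $(I_j)_{j\in\ZZ}$ of $\Oscr_X$ by ideals. Both are trivial for $j\le0$ and away from a smooth centre $C\subsetneq X$.
\begin{enumerate}
\item[(a)] $C$ is smooth, closed and $G$-stable, and $I_j$ is the $j$-th power of its ideal.
\item[(b)] $g\in G$ is central of order $m>1$ and $C$ is the $G$-orbit of a connected component of $X^g$. Near a point of $C$ choose \'etale coordinates with $z_i\circ g=\e(a_i/m)z_i$, $0\le a_i<m$. Then $I_j$ is generated by the monomials of weight $\ge j$, where $z_i$ has weight $a_i$.
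\end{enumerate}
In (b), $g$ acts on $I_j/I_{j+1}$ by $\e(j/m)$. So every eigenfunction with eigenvalue $\e(a/m)$, $0\le a<m$, lies in $I_a$. Hence the filtration is independent of the coordinates, and it is $G$-stable. In (a) there is a similar description with weights $a_i\in\{0,1\}$. In both cases let $c$ be the minimum of $\sum a_i$ along $C$.

Put $B=\underline{\Spec}_X\bigoplus_jI_js^{-j}$. This variety is smooth, with \'etale coordinates $y_i=s^{-a_i}z_i$ and $s$. It carries an action of $G\times G_m$, where $t\cdot(y_i,s)=(t^{-a_i}y_i,ts)$. Let $B^{ss}$ be the open set where some local section of $(\pi_{s*}I_j)s^{-j}$, $j>0$, does not vanish, and let $E\subset B^{ss}$ be the divisor $s=0$. There is a good quotient
\[
\pi':B^{ss}\to Y'=\underline{\Proj}_Y\bigoplus_{j\ge0}\pi_{s*}I_j,
\]
and $B^{ss}-E=\pi^{-1}(Y-\pi(C))\times G_m$. Since $X^s\ne\emptyset$ we have $\pi(C)\ne Y$, so $\beta:Y'\to Y$ is birational. From the definition of $B^{ss}$:
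\begin{equation}\label{eq:finite}
\text{the stabilizer of a point of $B^{ss}$ has finite image in $G_m$.}
\end{equation}
In case (a), $G_m$ acts freely, and we replace $(G\times G_m,B^{ss})$ by $(G,B^{ss}/G_m)$. This is an open subset of the blowup of $C$, the \emph{Reichstein transform}. Then \eqref{eq:finite} says that stabilizers act on the fibres of $\Oscr(E)$ by characters of finite order.

\begin{proposition}\label{prop:transform}
$(G\times G_m,B^{ss})$ is a pair. Let $\Fscr$ be a Cohen-Macaulay bundle on $X/G$, and denote its pullback by the same letter. For $0\le i<c$ the bundle $\Fscr(iE)$ is Cohen-Macaulay and
\[
R\beta_*\pi'_{s*}\Fscr(iE)=\pi_{s*}\Fscr .
\]
In particular pullback defines a modification.
\end{proposition}
\begin{proof}
The assertions are \'etale local on $Y$, and trivial away from $\pi(C)$. Let $x\in C$ have closed orbit, and put $H=G_x$, $N=T_xX/\g x$ and $W=\Fscr|_x$. By Luna's slice theorem we may replace $(G,X,\Fscr)$ by $(H,N,W\otimes\Oscr_N)$, and $(H,N)$ is again a pair (see \cite[\S3]{Kirwan}). In case (a) we choose the normal coordinates on the slice inside the ideal of $C$. In both cases $S=k[N]$ then has an $H$-stable grading, with linear generators of degrees $a_i$, for which $I_j=S_{\ge j}$.

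In this proof put $R=S^H$ and $M=(W\otimes S)^H$. The module $M$ is Cohen-Macaulay at the vertex, and hence everywhere. We have $B^{ss}=N^{ss}\times\mathbb A^1$ with $N^{ss}=N-V(R_{>0})$. The group $G_m$ acts on $B^{ss}\quot H$ with finite stabilizers. So $(N^s\cap N^{ss})\times\mathbb A^1$ consists of stable points, and we have a pair.

The variety $Y'$ is covered by the $\Spec(R_f)_{\ge0}$, for homogeneous $f\in R$ of degree $q>0$. On such a chart $\pi'_{s*}\Fscr(iE)$ is given by
\[
(M_f)_{\ge-i}=M'[f],\qquad M'=\bigoplus_{-i\le j<q-i}(M_f)_j .
\]
Since $M_f=M'[f^{\pm1}]$ is Cohen-Macaulay, so is the $(R_f)_0$-module $M'$, and hence so is $M'[f]$. By the \v Cech complex of this cover it remains to prove
\begin{equation}\label{eq:vanish}
R\Gamma_{R_{>0}}(M)_j=0\qquad\text{for }j>-c.
\end{equation}

Over $N^s\quot H$ we have
\[
\uHom(\pi_{s*}\Fscr,\omega_{N\quot H})=\pi_{s*}(\Fscr^\vee\otimes\omega_{N^s/H}).
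\]
Indeed, \'etale locally this is the invariant part of duality for the quotient map of a faithful action of a finite group. The complements of $N^s$ and $N^s\quot H$ have codimension $\ge2$. So, as graded modules,
\[
\Hom_R(M,\omega_R)=(W^\vee\otimes S\otimes\det N^\vee\otimes\det\operatorname{Lie}H)^H,
\]
and this lives in degrees $\ge\sum a_i\ge c$. Let $\mathfrak m=\mathfrak m_0+R_{>0}$ be the ideal of the vertex. As $M$ is Cohen-Macaulay, local duality gives, for $j>-c$,
\[
R\Gamma_{\mathfrak m_0}\bigl(R\Gamma_{R_{>0}}(M)_j\bigr)=R\Gamma_{\mathfrak m}(M)_j=0 .
\]
The complex $R\Gamma_{R_{>0}}(M)_j$ is bounded, has finitely generated cohomology over $R_0$, and is graded by the ordinary degree on $S$. By the last display its derived fibre at $\mathfrak m_0$ is zero. Nakayama's lemma yields \eqref{eq:vanish}.
\end{proof}

\subsection{Removing a root}
\begin{lemma}\label{lem:root}
Let $(G,X)$ be a pair and $s$ a semi-invariant function with smooth zero divisor $E$. Let $\Gamma\subset G$ be a central subgroup of order $m$ which fixes $E$ pointwise and acts faithfully on $ks$. Then $(G/\Gamma,X\quot\Gamma)$ is a pair with the same quotient $Y$, and the direct image $\rho_*$ along the induced map of stacks preserves vector bundles.

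Let $\beta:Y\to Y_0$ be a morphism and $\Hscr=\uHom(\Fscr_1,\Fscr_2)$. Assume for $0\le i<m$ that $\Hscr(iE)$ is Cohen-Macaulay and that $R\beta_*\pi_{s*}$ turns $\Hscr\subset\Hscr(iE)$ into an isomorphism. Then $\uHom(\rho_*\Fscr_1,\rho_*\Fscr_2)$ is Cohen-Macaulay, and $\rho_*$ identifies its derived direct image on $Y_0$ with that of $\Hscr$.
\end{lemma}
\begin{proof}
The group $\Gamma$ acts freely outside $E$ and by pseudo-reflections along $E$. So $X\quot\Gamma$ is smooth, and it is clear that we obtain a pair. Near a point of $E$ choose a basis $f_\nu$ of $\Fscr_1$ consisting of $\Gamma$-eigenvectors. Then $\rho_*\Fscr_1$ has a basis $s^{d_\nu}f_\nu$, where $0\le d_\nu<m$ is determined by the character of $f_\nu$.

We have $\uHom(\rho_*\Fscr_1,\rho_*\Fscr_2)=\rho_*\Hscr'$, where $\Hscr'=\uHom(\rho^*\rho_*\Fscr_1,\Fscr_2)$ satisfies
\[
\Hscr\subset\Hscr'\subset\Hscr((m-1)E).
\]
Filter the two quotients by the order of the pole. For $1\le i<m$ decompose $\Hscr(iE)|_E$ according to the characters of $\Gamma$ on $\Fscr_1|_E$. This decomposition is $G$-equivariant. The $i$-th graded piece of $\Hscr'/\Hscr$ is the summand where $d_\nu\ge i$, and that of $\Hscr((m-1)E)/\Hscr'$ is the summand where $d_\nu<i$.

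By hypothesis $\pi_{s*}(\Hscr(iE)|_E)$ is killed by $R\beta_*$ and has depth $\ge\dim Y-1$ at closed points. Both properties pass to summands and extensions. The first shows that $\Hscr$ and $\Hscr'$ have the same direct image. The second shows that $\Hscr'$ is Cohen-Macaulay.
\end{proof}

\section{Central stabilizers}\label{sec:central}
\begin{theorem}\label{thm:central}
Let $(G,X)$ be a pair and $A\subset G$ a closed central subgroup acting with finite stabilizers. Assume
\begin{equation}\label{eq:age}
\age(\gamma|T_xX)\ge1\qquad\text{for all $x\in X$ and $1\neq\gamma\in A_x$.}
\end{equation}
Then there are a modification $(\tilde G,\tilde X)$ and a central subgroup $\tilde A\subset\tilde G$ acting freely, with $\tilde G/\tilde A=G/A$.
\end{theorem}

The modification is obtained by repeating the following step. Among the finitely many ages in \eqref{eq:age} let $a$ be the smallest. Suppose it is attained by an element $g$ of order $m$ along a component of $X^g$. Form the corresponding transform of type (b), so that $c=\sum a_i=ma\ge m$. The group $\Gamma\subset G\times G_m$ generated by $(g,\e(1/m))$ fixes the $y_i$ and acts faithfully on $s$. Put
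\[
X'=B^{ss}\quot\Gamma,\qquad G'=(G\times G_m)/\Gamma,\qquad A'=(A\times G_m)/\Gamma .
\]
By Proposition \ref{prop:transform} and Lemma \ref{lem:root}, pullback followed by $\rho_*$ makes $(G',X')$ a modification of $(G,X)$. Outside $E$ the stabilizers and their ages are unchanged.

\begin{lemma}\label{lem:step}
Let $y\in E\subset X'$ lie over $x\in C$. Then $|A'_y|<|A_x|$, and every non-trivial element of $A'_y$ has age $\ge1$.
\end{lemma}
\begin{proof}
Choose the $z_i$ to be $A_x$-eigenfunctions vanishing at $x$. There is an index $h$ with $0<a_h<m$ and $y_h(y)\ne0$. We have $A'_y=(A\times G_m)_y/\Gamma$, and the kernel of $(A\times G_m)_y\to A_x$ lies in $\mu_{a_h}$. Hence $|A'_y|\le|A_x|a_h/m<|A_x|$.

Represent an element of $A'_y$ by $(\gamma,\e(u/m))$ with $0\le u<1$. In the coordinates $y_i,s^m$ of $X'$ it has angles $u_i,u$, say, and $u_h=0$. Then $\gamma$ scales $z_i$ by $\e(u_i+ua_i/m)$.

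If $\gamma=1$, then $i=h$ gives $u=0$. So all $u_i$ vanish and the element is trivial. Otherwise the minimality of $a$ gives
\[
a\le\age(\gamma|T_xX)\le\sum_iu_i+ua .
\]
Therefore $u+\sum_iu_i\ge u+(1-u)a\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
By Lemma \ref{lem:step} the step can be repeated as long as the central subgroup does not act freely. We show that the process stops. Let $\nu_q$ be the number of $G$-orbits of irreducible components of the locus where $|A_x|=q$. The group $A_x$ is locally constant on this locus. So each component is contained in $C$ or disjoint from it.

Let $q$ be the maximum of $|A_x|$ on $C$. By Lemma \ref{lem:step} the step lowers $\nu_q$ and does not raise $\nu_{q'}$ for $q'>q$. Thus $(\ldots,\nu_3,\nu_2)$ decreases lexicographically.
\end{proof}

\begin{remark}\label{rem:linear}
Suppose that $X$ is open in a representation $N$. Then $X^g$ is connected, the $z_i$ can be taken linear, and $X'$ is open in $N\oplus k$, with coordinates $y_i,s^m$. By induction $\tilde X$ is open in a representation $N\oplus k^e$ of $\tilde G=G\tilde A$ which extends the $G$-action on $N$. If $A$ acts by scalars (resp.\ trivially) on a $G$-summand of $N$, then so does $\tilde A$.
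\end{remark}

\begin{corollary}\label{cor:abelian}
Let $(G,X)$ be a pair with finite stabilizers. Let $\Lscr_1,\dots,\Lscr_l$ be equivariant line bundles such that every $G_x$ acts faithfully on $\bigoplus_i\Lscr_i|_x$. Then $X/G\cong P/G_m^l$ for a pair $(G_m^l,P)$. If $\age(\gamma|T_xX/\g x)\ge1$ for all $x$ and all $1\ne\gamma\in G_x$, then $(G,X)$ is resolvable.
\end{corollary}
\begin{proof}
The $G_m^l$-torsor over $X$ defined by the $\Lscr_i$ is affine over $Y$, and $G$ acts freely on it. Let $P$ be its quotient by $G$. For the last assertion apply Theorem \ref{thm:central} to $(G_m^l,P)$ with $A=G_m^l$.
\end{proof}

\section{The flag resolution}\label{sec:flag}
\subsection{The construction}
With a view to \S\ref{sec:simple} we prove a little more than is needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:flag}
Let $(G,X)$ be a pair in which $X$ is open in a representation $V^{\oplus n}\oplus V'$, and put $r=\dim V$. Assume that all stabilizers act faithfully on $V$ and that the character $\det V$ has order at most $n-r+1$. Then $(G,X)$ is resolvable.
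\end{proposition}

For $0\le j\le r$ put
\[
F_j=\{(V_1\subset\cdots\subset V_j;\,v_1,\dots,v_n)\mid V_i\subset V,\ \dim V_i=i,\ v_i\in V_i\text{ for }i\le j\},
\]
with $v_i\in V$ and $V_0=0$. This is a vector bundle over a partial flag variety, and $F_0=V^{\oplus n}$. The condition $v_j\in V_{j-1}$ defines a subbundle $C_j\subset F_{j-1}$ with normal bundle $V/V_{j-1}$. Its blowup is $F_j$, and the exceptional divisor satisfies $\Oscr(E_j)=V_j/V_{j-1}$. For $j=r$ the centre is itself a divisor.

Put $X_0=X$. Inductively let $X_j\subset F_j\times V'$ be the Reichstein transform of $X_{j-1}$ along its intersection with $C_j\times V'$. By Proposition \ref{prop:transform}, $(G,X_r)$ is a modification of $(G,X)$.

\begin{lemma}\label{lem:flagfinite}
For $x\in X_r$ the group $G_x$ is finite and acts faithfully on $\bigoplus_jV_j/V_{j-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:finite} the image of $G_x$ in $\prod_j\GL(V_j/V_{j-1})$ is finite. The kernel is unipotent. If the orbit of $x$ is closed then $G_x$ is reductive, so the kernel is trivial. Thus all closed orbits have dimension $\dim G$, and therefore all orbits are closed.
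\end{proof}

The next estimate is responsible for the range in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:flagage}
Let $\gamma\in\GL(V)$ have finite order and fix $x\in F_r$. Then
\[
\age\bigl(\gamma\,|\,T_xF_r/\mathfrak{gl}(V)x\bigr)\ge(n-r+1)\age(\gamma|V).
\]
\end{lemma}
\begin{proof}
Let $\mathfrak b\subset\mathfrak{gl}(V)$ be the stabilizer of the flag. The space on the left is the cokernel of
\[
\mathfrak b\to\bigoplus_{j=1}^rV_j\oplus V^{\oplus(n-r)},\qquad\xi\mapsto(\xi v_i)_i .
\]
Choose a basis $e_1,\dots,e_r$ of $\gamma$-eigenvectors adapted to the flag, and put $J=\{j\mid\gamma e_j=e_j\}$. The $v_i$ are fixed by $\gamma$, so they lie in the span of the $e_j$ with $j\in J$. Hence our map factors through the $\gamma$-equivariant surjection
\[
\mathfrak b\to\bigoplus_{j\in J}V_j,\qquad\xi\mapsto(\xi e_j)_{j\in J}.
\]
The age on the cokernel is therefore at least
\[
\sum_{j\notin J}\age(\gamma|V_j)+(n-r)\age(\gamma|V).
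\]
If $\gamma\ne1$, the largest $j\notin J$ satisfies $\age(\gamma|V_j)=\age(\gamma|V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flag}]
Let $x\in X_r$ have image $\bar x\in F_r$, and let $1\ne\gamma\in G_x$. If $\det V$ has order $m$, then $\age(\gamma|V)$ is a positive multiple of $1/m$. The space $T_xX_r/\g x$ surjects onto $T_{\bar x}F_r/\mathfrak{gl}(V)\bar x$. So by Lemma \ref{lem:flagage} the age of $\gamma$ on it is at least $(n-r+1)/m\ge1$. By Lemma \ref{lem:flagfinite} we can apply Corollary \ref{cor:abelian} to $(G,X_r)$.
\end{proof}

\subsection{Small representations}
Now let $G$ and $X=V^{\oplus n}$ be as in Theorem \ref{thm:main}. A power of each $r\times r$ minor is invariant, and $G$ acts freely where this minor is non-zero. So the tuples spanning $V$ have closed orbit and trivial stabilizer. The other tuples form a subset of codimension $n-r+1\ge2$. Thus $X$ is generic.

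We use the following case of the quantization theorem (\cite{Tel}, \cite[Thm 3.29]{HL}). Let $N$, $W$ be representations of a reductive group $L$, and let $N^{ss}$ be the semistable locus for a character $\theta$. Assume that for every one-parameter subgroup $\mu$ with $\langle\theta,\mu\rangle<0$ the $\mu$-weights of $W$ are $<\Neg_\mu N-\Neg_\mu\operatorname{Lie}L$. Then
\[
R\Gamma(N^{ss},W\otimes\Oscr)^L=(W\otimes k[N])^L .
\]

\begin{lemma}\label{lem:small}
If $W$ is small then $R\Gamma(X_r,W\otimes\Oscr)^G=M(W)$.
\end{lemma}
\begin{proof}
Consider the step from $X_{j-1}$ to $X_j$, at a point $x$ of the centre with closed orbit. We use the notation of the proof of Proposition \ref{prop:transform}. It suffices to prove \eqref{eq:vanish} in degrees $i\ge0$.

Let $L=H\times G_m$, where $G_m$ scales the summand $V/V_{j-1}$ of $N$, and let $\theta$ be the second projection. The vanishing in degree $i$ is the conclusion of the quantization theorem for $W\otimes\theta^i$. So let $\mu=(\lambda,-u)$ with $u>0$.

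By \eqref{eq:finite}, $\lambda$ acts trivially on $V_{j-1}$. Hence, as representations of $\lambda$,
\[
T_xX_{j-1}\cong\bigoplus_{h<j}\bigl(\Hom(V_h/V_{h-1},V/V_h)\oplus V_h\bigr)\oplus V^{\oplus(n-j+1)}\cong X .
\]
It follows that $\Neg_\lambda N-\Neg_\lambda\operatorname{Lie}H=\eta_\lambda$. The $\lambda$-weights of $V/V_{j-1}$ have sum zero, so one of them is $\le0$. Passing from $\lambda$ to $\mu$ lowers these weights by $u$. Therefore
\[
\Neg_\mu N-\Neg_\mu\operatorname{Lie}L\ge\eta_\lambda+u .
\]
The $\mu$-weights of $W\otimes\theta^i$ are $\le\eta_\lambda-ui$, which is strictly smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the resolution from the proof of Proposition \ref{prop:flag}. This settles the Cohen-Macaulay case. All bundles on $X_r/G$ are Cohen-Macaulay, so the passage from $X_r/G$ to $Z$ preserves all Ext groups between bundles. The small case now follows from Lemma \ref{lem:small} and \eqref{eq:hom}.
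\end{proof}

\begin{example}\label{ex:small}
Let $G=\Sp(V)$ or $O(V)$. Write the weights of $\lambda$ on $V$ as $\pm\lambda_i$, with $\lambda_1\ge\lambda_2\ge\cdots\ge0$ and an extra $0$ if $r$ is odd. Put $|\lambda|=\sum\lambda_i$. Then $\Neg_\lambda X=n|\lambda|$, while $\Neg_\lambda\g$ equals $\sum(r-2i+2)\lambda_i$, resp.\ $\sum(r-2i)\lambda_i$. So $\eta_\lambda\ge(n-r)|\lambda|$, resp.\ $\eta_\lambda\ge(n-r+2)|\lambda|$.

The algebra $\Lambda$ of \cite{Springer} is built from partitions $\chi$ with $2\chi_1\le n-r$, resp.\ $2\chi_1\le n-r+2$. The $\lambda$-weights of the corresponding representations have absolute value $\le\chi_1|\lambda|$. Hence $\End(U)$ is small.

Similarly, let $G$ be connected and $V$ quasi-symmetric, and let $U$ be as in \cite[Thm 1.6.1]{SVdB} with $\Delta=0$. Its $\lambda$-weights lie in $[-\eta_\lambda/2,\eta_\lambda/2]$. So Corollary \ref{cor:main} applies whether or not $\Lambda$ is crepant.
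\end{example}

\section{Simple groups}\label{sec:simple}
\subsection{Preliminaries}
Let $G$ be as in Theorem \ref{thm:simple}, with centre $A$ and Weyl group of order $w$. Suppose that there is an infinite sequence of pairwise non-isomorphic counterexamples $X$. Then $\dim X\to\infty$. We discard finitely many terms whenever convenient. The symbol $o(\cdot)$ refers to this sequence, and ``bounded'' means bounded in terms of $G$. For a root $\alpha$, the weights of a representation, counted with multiplicity, are partitioned into $\alpha$-strings by the corresponding $\SL_2$.

We first check that $X$ is generic. The number $\nu$ of its non-zero weights tends to infinity. A non-zero Weyl orbit spans the weight space and has sum zero. So a non-trivial one-parameter subgroup $\lambda$ of a maximal torus has at least $\nu/w$ negative weights on $X$. If $g$ is a non-central element of this torus, choose $\alpha$ with $\alpha(g)\ne1$. At least $\nu/w$ weights lie in $\alpha$-strings of length $\ge2$, so $X^g$ has codimension $\ge\nu/3w$.

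Hence the finitely many sets $GX^{\lambda\ge0}$ and $GX^g$ have large codimension. For central $g\neq1$ the space $X^g$ is $G$-stable, and it has codimension $\ge2$ since $\det g=1$. By the Hilbert-Mumford criterion $X$ is generic. So $(G,X)$ is a pair, and by assumption it is not resolvable. Note that \eqref{eq:age} holds for $A$, because $G\subset\SL(X)$.

Suppose that an irreducible representation $V$ occurs in $X$ more than $\dim V$ times. Apply Theorem \ref{thm:central} to the kernel of $V$, which lies in $A$. By Remark \ref{rem:linear} the result satisfies the hypotheses of Proposition \ref{prop:flag}, a contradiction. So each $V$ occurs at most $\dim V$ times.

Let $W\subset X$ be an eigenspace of $A$ of maximal dimension $d$. Thus $d\ge\dim X/|A|$. For a non-central element $g$ of a compact connected simple Lie group, $\chi(g)/\chi(1)$ tends to zero as $\chi$ runs through the irreducible characters \cite{Rag}. Integrate over the circle defined by $\alpha^\vee$ and use dominated convergence. This shows that the proportion of weights on which $\alpha^\vee$ equals $0$ or $1$ tends to zero. These weights count the $\alpha$-strings. In view of the bound on multiplicities we obtain:
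\begin{equation}\label{eq:strings}
\text{for every root $\alpha$, the number of $\alpha$-strings in $W$ is $o(d)$.}
\end{equation}
For a rational cocharacter $\xi=\lambda/q$ of $G$ put $\exp\xi=\lambda(\e(1/q))$. We say that $\xi$ fixes a point if $\lambda$ does.

\begin{lemma}\label{lem:strings}
Let $\gamma\in\GL(W)$ have finite order and be a scalar multiple of an element of $G$, with image $\bar\gamma\in G/A$. The following hold uniformly in $\gamma$.
\begin{enumerate}
\item If $\bar\gamma\ne1$, every eigenspace of $\gamma$ has dimension $\le d/2+o(d)$. If $\bar\gamma^2\ne1$, the bound is $d/3+o(d)$.
\item If $\bar\gamma\ne1$ has bounded order, then $|\tr\gamma|=o(d)$.
\item Suppose that at least $d/3$ angles of $\gamma$ lie in an arc of length $b/d$ in $\mathbb R/\ZZ$, with $b$ bounded. Then $\bar\gamma^{12}$ is the image of $\exp\xi$, for some $\xi$ whose weights on $X$ are $o(1)$.
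\end{enumerate}
\end{lemma}
\begin{proof}
Conjugate $\bar\gamma$ into the maximal torus and write $\alpha(\bar\gamma)=\e(u)$. Along an $\alpha$-string the angles form an arithmetic progression modulo $\ZZ$ with difference $u$. Choosing $\alpha$ with $u\notin\ZZ$, resp.\ $2u\notin\ZZ$, we get (1) and (2) from \eqref{eq:strings}.

For (3) let $\alpha$ be any root and write $\|\cdot\|$ for the distance to $\ZZ$. Fix $L\ge20$ and cut the $\alpha$-strings into segments of length $L$. By \eqref{eq:strings} only $o(d)$ weights are left over. So some segment has at least $L/4$ angles in the arc. Two of these are at most $4$ steps apart, whence $\|12u\|\le12b/d$. Two are $\ell\in[L/5,L]$ steps apart, so for large $d$
\[
\ell\,\|12u\|=\|12\ell u\|\le12b/d .
\]
As $L$ is arbitrary, $\|12u\|=o(1/d)$. Let $\xi$ take on each simple root the representative of $12u$ closest to zero. The weights of $X$ have coordinates $O(\dim X)=O(d)$ in the basis of simple roots. So their values on $\xi$ are $o(1)$.
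\end{proof}

\subsection{The construction}\label{sec:constr}
Apply Theorem \ref{thm:central} to $A$ and call the result $(\tilde G,X_0)$. By Remark \ref{rem:linear}, $X_0$ is open in $X\oplus k^e$, and $\tilde A$ acts on $W$ by scalars. As $\tilde A$ acts freely, all stabilizers embed in $G/A$.

We define Reichstein transforms $X_j$ of $X_{j-1}$, with centres $C_j$ and exceptional divisors $E_j$. For $x\in X_{j-1}$ with closed orbit let $K_x$ be the kernel of the action of $\tilde G_x$ on the fibres of the pullbacks of $\Oscr(E_1),\dots,\Oscr(E_{j-1})$. By \eqref{eq:finite} it has finite index in $\tilde G_x$. Unless all $K_x$ are trivial, let $C_j$ be the union of the closed orbits for which $(\dim K_x,|\pi_0K_x|)$ is lexicographically maximal.

On the linearized slice $N$ at a closed orbit $\tilde Gx$, the corresponding group at $y\in N$ is the stabilizer of $y$ in $K_x$. So the maximum exists, and $C_j$ either misses the slice or is given by $N^{K_x}$. Hence $C_j$ is closed and smooth, with normal space $N/N^{K_x}$.

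Over $x\in C_j$ the new groups fix a non-zero vector of $N/N^{K_x}$, so they are proper subgroups of $K_x$. Thus the maximum drops, and we reach some $X_l$ on which all $K_x$ are trivial. The stabilizers on $X_l$ are then finite, and Corollary \ref{cor:abelian} gives
\[
X_l/\tilde G\cong P/G_m^l .
\]

Centres with $|K_x|=2$ can only occur in the last step. If they do, put $\Delta=E_l$. Otherwise put $\Delta=\emptyset$. For $x\in\Delta$ let $\kappa_x$ be the generator of the group attached to its image in $C_l$. It acts as $-1$ on the normal space, so it fixes $x$.

\begin{lemma}\label{lem:simpleage}
Let $x\in X_l$ and $1\ne\gamma\in\tilde G_x$. If $x\notin\Delta$, then $\age(\gamma|T_xX_l/\tilde\g x)\ge1$. If $x\in\Delta$ and $\gamma\ne\kappa_x$, then $\age(\gamma|T_x\Delta/\tilde\g x)\ge1$.
\end{lemma}
\begin{proof}
Suppose that the age in question is $<1$. Let $x_i\in X_i$ be the image of $x$ and $N_i=T_{x_i}X_i/\tilde\g x_i$. All $x_i$ have closed orbits, because $C_i$ consists of closed orbits and $X_i-E_i$ is saturated in $X_{i-1}$.

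Let $j$ be the last index with $x_{j-1}\in C_j$, and put $K=K_{x_{j-1}}$. For a representation $N$ of $\tilde G_{x_{j-1}}$ write $N^\sharp=N/N^K$. If there is no such $j$, put $W^\sharp=W$. We claim that
\begin{equation}\label{eq:block}
\dim W^\sharp\ge\begin{cases}d/2-o(d)&\text{if $x\in\Delta$,}\\ 2d/3-o(d)&\text{if $x\notin\Delta$.}\end{cases}
\end{equation}
The first case is Lemma \ref{lem:strings}(1). In the second case, if $j$ exists, $K$ is reductive with at least three elements. So it contains an element of finite order $>2$ or a Klein four-group. We apply Lemma \ref{lem:strings}(1), respectively Lemma \ref{lem:strings}(2) together with the character formula for invariants.

\medskip\noindent
\emph{Step 1: for some character $\psi$ of $\tilde G_x$, $\age(\gamma|W^\sharp\otimes\psi)$ is bounded.}
In the representation ring $N_0=X+k^e-\tilde\g/\tilde\g_{x_0}$, and $\tilde\g$ is the sum of $\g$ and a trivial representation. This proves the claim if there is no $j$.

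If $x_{i-1}\notin C_i$ then $N_i=N_{i-1}$. Otherwise let $N'$ be the normal space of $C_i$ at $x_{i-1}$ and let $\chi_i$ be the fibre of $\Oscr(E_i)$ at $x_i$. Then
\begin{equation}\label{eq:slices}
N_i=(N_{i-1}-N')+(N'\otimes\chi_i^{-1}-1)+\chi_i-\tilde\g_{x_{i-1}}/\tilde\g_{x_i},
\end{equation}
where the term $\chi_i$ is the normal direction to $E_i$. For $i<j$ the group $K$ acts trivially on $N_{i-1}-N'$ and on $\chi_i$. So
\[
N_i^\sharp=N_{i-1}^\sharp\otimes\chi_i^{-1}-(\tilde\g_{x_{i-1}}/\tilde\g_{x_i})^\sharp .
\]
The dimensions of the spaces $\tilde\g_{x_{i-1}}/\tilde\g_{x_i}$ add up to at most $\dim G$. Hence $N_{j-1}^\sharp$ contains a subrepresentation of bounded codimension of a twist of $W^\sharp$. For $i=j$ we have $N'=N_{j-1}^\sharp$ in \eqref{eq:slices}. Since $\age(\gamma|N_j-\chi_j)<1$, the claim follows.

\medskip\noindent
\emph{Step 2: $\gamma$ has bounded order.}
By Step 1 all but $d/10$ of the angles on $W^\sharp\otimes\psi$ are $O(1/d)$. By \eqref{eq:block}, Lemma \ref{lem:strings}(3) applies to $\gamma$.

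Go backwards through all steps from $X_l$ to $X$. At each step lift the current point to $y\in B^{ss}$ and the current element to an element $(\gamma',t)$ fixing $y$. Continue with $\gamma'$ and the image $x'$ of $y$. We end with some $\gamma_0\in G$ which fixes a point of $X$ and has image $\bar\gamma$ in $G/A$. Then $\gamma_0^{12|A|}=\exp\xi$, where the weights of $\xi$ on $X$ are $o(1)$. So $\xi$ also fixes this point.

Now go forwards. Assume that $\gamma'^p=\exp\xi$, where $\xi$ fixes $x'$ and has tangent weights $o(1)$. If $s(y)\ne0$, then $t=1$ and $\xi$ fixes $y$. Otherwise choose the coordinates $z_i$ to vanish at $x'$ and to be semi-invariant for $\xi$, with weights $\xi_i$. For indices $h,i$ with $y_h(y),y_i(y)\ne0$ we have $\e(\xi_i)=t^{pa_i}$, and hence
\[
a_h\xi_i-a_i\xi_h\in\ZZ .
\]
As $a_h,a_i\le|A|$, this integer is zero. So $\xi_i=\sigma a_i$ for all such $i$, with a common $\sigma$, and $(\xi,\sigma)$ fixes $y$. By \eqref{eq:finite} $\sigma=0$. Thus $\xi$ fixes $y$ with the same non-zero tangent weights as before, and $t^{pa_h}=1$. We continue with $(a_hp,a_h\xi)$ in place of $(p,\xi)$.

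For transforms of type (a) we have $a_h=1$. By Lemma \ref{lem:step} a factor $a_h>1$ occurs fewer than $|A|$ times. So $p$ remains bounded and the weights remain $o(1)$. At the end $\xi$ fixes $x$, whose stabilizer is finite. Hence $\xi=0$ and $\gamma^p=1$.

\medskip\noindent
\emph{Step 3.}
The angles of $\gamma$ on $W^\sharp\otimes\psi$ differ by multiples of $1/p$ and have bounded sum. So $\gamma$ acts by a scalar on a subspace of bounded codimension in $W^\sharp$.

If $x\notin\Delta$, then \eqref{eq:block} and Lemma \ref{lem:strings}(1) give $\bar\gamma=1$, so $\gamma=1$. If $x\in\Delta$, then $\gamma$ commutes with $\kappa_x$, and
\[
|\tr(\gamma|W)-\tr(\gamma\kappa_x|W)|=2\,|\tr(\gamma|W^\sharp)|\ge d-o(d).
\]
By Lemma \ref{lem:strings}(2) we get $\gamma\in\{1,\kappa_x\}$. Both conclusions contradict the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
We reach a contradiction by showing that $(G,X)$ is resolvable. If $\Delta=\emptyset$ this follows from Lemma \ref{lem:simpleage} and Corollary \ref{cor:abelian}.

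Otherwise let $\Gamma\subset G_m^l$ be generated by $(1,\dots,1,-1)$, which is the image of every $\kappa_x$. It fixes the divisor in $P$ corresponding to $\Delta$ pointwise, and changes the sign of its equation. By \eqref{eq:block} and the description of $N^\sharp_{j-1}$ in Step 1, the centre $C_l$ has codimension $\ge2$.

So Proposition \ref{prop:transform} and Lemma \ref{lem:root} show that $(G_m^l/\Gamma,P\quot\Gamma)$ is a modification of $(\tilde G,X_{l-1})$. The quotient by $\Gamma$ does not change the divisor itself. Hence by Lemma \ref{lem:simpleage} this pair satisfies \eqref{eq:age} for the whole torus. It is resolvable by Theorem \ref{thm:central}.
\end{proof}

\appendix
\section{More on the Springer resolution in the symplectic case}\label{app}
Let $G=\Sp(V)$ with $n>r\ge4$. The Springer resolution $Z_{\rm Spr}$ of $Y$ consists of the pairs $(\phi,Q)$, where $Q$ is an $r$-dimensional quotient of $k^n$ and $\phi\in\wedge^2Q^\vee$. Let $U\subset\wedge^2V$ be the irreducible representation with highest weight $(1,1)$. For $n\ge r+2$ the module $M(U)$ is one of the summands defining the algebra $\Lambda$ of \cite{Springer}.

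\begin{proposition}
There is no vector bundle $\Tscr$ on $Z_{\rm Spr}$ such that $\Gamma(\Tscr)\cong M(U)$, the map $\End(\Tscr)\to\End_R(M(U))$ is bijective, and $\Ext^1(\Tscr,\Tscr)=0$.
\end{proposition}
\begin{proof}
Since $\Ext^1(\Tscr,\Tscr)=0$, the Atiyah sequence shows that each $\xi\in\mathfrak{gl}_n$ lifts to a first order operator on $\Tscr$. On global sections this operator differs from the natural action of $\xi$ by an $R$-linear endomorphism, which we can subtract. So the action of $\mathfrak{gl}_n$ on $M(U)$ extends to $\Tscr$.

Fix $Q$, a splitting of $k^n\to Q$, and a non-degenerate $\phi$. The fibres of $\Tscr$ at $(t\phi,Q)$, $t\in k$, form an algebraic family of representations of $\mathfrak{sp}(Q,\phi)$. As this Lie algebra is semisimple, they are all isomorphic. For $t\neq0$ we get $U$, and for $t=0$ the action extends to $\mathfrak{sl}(Q)$.

So $U$ is the restriction of an irreducible $\mathfrak{sl}(Q)$-module. Its highest weight restricts to $(1,1)$, so this module is $\wedge^2Q$ or its dual. This contradicts $\dim U=\binom r2-1$.
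\end{proof}

\begin{thebibliography}{99}
\bibitem{Bergh} D. Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, arXiv:1409.5713.
\bibitem{BR} D. Bergh and D. Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.
\bibitem{ER} D. Edidin and D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, arXiv:1710.03220.
\bibitem{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).
\bibitem{Hyry} E. Hyry, \emph{The diagonal subring and the Cohen-Macaulay property of a multigraded ring}, Trans. Amer. Math. Soc. \textbf{351} (1999).
\bibitem{Kaw} Y. Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005).
\bibitem{KPS} A. Krug, D. Ploog and P. Sosna, \emph{Derived categories of resolutions of cyclic quotient singularities}, arXiv:1701.01331.
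\bibitem{Kuz} A. Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, arXiv:math/0609240.
\bibitem{Min} \emph{Minimal categorical resolutions need not exist}, preprint, arXiv:2612.34707.
\bibitem{Rag} D. L. Ragozin, \emph{Central measures on compact simple Lie groups}, J. Funct. Anal. \textbf{10} (1972).
\bibitem{SVdB} \v S. \v Spenko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), arXiv:1502.05240.
\bibitem{Springer} \v S. \v Spenko and M. Van den Bergh, \emph{Comparing the commutative and non-commutative resolutions for determinantal varieties of skew symmetric and symmetric matrices}, arXiv:1511.07290.
\bibitem{Kirwan} \v S. \v Spenko and M. Van den Bergh, \emph{Comparing the Kirwan and noncommutative resolutions of quotient varieties}, arXiv:1912.01689.
\bibitem{Tel} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).
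\end{thebibliography}
\end{document}
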